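\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\CH}{\textup{CH}}
\newcommand{\Cr}{\textup{Cr}}
\newcommand{\Gal}{\textup{Gal}}
\newcommand{\PGL}{\textup{PGL}}
\newcommand{\ed}{\textup{ed}}

\begin{document}
\title[Automorphisms of order $p^s$ and zero-cycles]{On automorphisms of order $p^s$ of varieties with trivial Chow group of zero-cycles in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
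A rational surface in characteristic $p$ has no automorphism of order $p^3$. We show that triviality of the Chow group of zero-cycles does not suffice for such a bound. For every $n$ we construct an $n$-dimensional variety with trivial rational Chow group of zero-cycles and with an automorphism of order $2^{3n-2}$ if $p=2$, and of order $3^{2n-1}$ if $p=3$. The resulting orders $16$ and $27$ are the largest possible for such surfaces of Kodaira dimension $1$. For $p\ge 5$ we reduce the case $\bbZ/p^3\bbZ$ of Ledet's conjecture to surfaces of general type without symmetric differentials.
\end{abstract}

\maketitle

\section{Introduction}
Let $k$ be an algebraically closed field of characteristic $p>0$. Translation by $1$ on the Witt vectors of length $n$ is an element of order $p^n$ in the Cremona group $\Cr_n(k)$. Answering a question of Serre, Dolgachev proved that $\Cr_2(k)$ has no element of order $p^3$ (\cite{Do}, Theorem 1). One would like to know whether the bound $p^n$ holds in every dimension $n$, and which property of rational varieties is responsible for it.

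The same question underlies Ledet's conjecture \cite{Le} that the essential dimension of $\bbZ/p^s\bbZ$ over $k$ equals $s$ (see \cite{Sh} for a recent account). The usual lower bounds are of no use here, because the essential dimension at $p$ is at most $1$ \cite{RV}. The varieties that occur in the conjecture are unirational, but perhaps only inseparably, so they may carry differential forms. A standard test that remains valid for them is the triviality of the Chow group of zero-cycles.

We say that a variety $X$, or its function field, is \emph{$\CH_0$-trivial} if the degree map $\CH_0(X'_\Omega)\otimes\bbQ\to\bbQ$ is bijective for every projective variety $X'$ birational to $X$ and every algebraically closed field $\Omega\supset k$. Our Main Theorem says that in characteristics $2$ and $3$ the exponent $n$ can be nearly tripled, respectively doubled, on such varieties.

\begin{theorem}\label{main}
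Let $p=2$ or $3$, and let $n\ge 1$. There exists a $\CH_0$-trivial projective variety $X_n$ of dimension $n$ over $k$ with an automorphism of order
$$2^{3n-2}\ \text{ if } p=2,\qquad 3^{2n-1}\ \text{ if } p=3.$$
\end{theorem}

For surfaces we also have an upper bound.

\begin{theorem}\label{surf}
Let $X$ be a smooth projective surface with trivial Albanese variety. Assume that its Kodaira dimension $\kappa(X)$ equals $1$, or that $p$ is odd and $\kappa(X)\le 0$. If $X$ has a birational automorphism of order $p^s$ with $s\ge 3$, then $p^s\in\{8,16,27\}$. Each of these three orders occurs on a $\CH_0$-trivial surface with $\kappa=1$.
\end{theorem}

The closest earlier work is that of Ito and Liedtke \cite{IL} on elliptic surfaces over Igusa curves. It contains a unirational K3 surface in characteristic $2$ with a section of order $8$, hence with an automorphism of order $8$. I know of no earlier example that exceeds the bound $p^n$ in odd characteristic. The upper bound in Theorem \ref{surf} uses the Igusa curves in the same way as \cite{IL}, Theorem 1.1.

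The variety $X_n$ is a tower of $n-1$ torsors under one and the same elliptic curve over $k(w)$. Each torsor adds one dimension and multiplies the order by $8$ or $9$, while the parameter $w$ is needed only once. The zero-cycles of the tower are compared with those of a fibre power of the elliptic curve, by an idea of Bloch, Kas and Lieberman \cite{BKL}. All these fibre powers turn out to be unirational.

These results do not decide whether $\Cr_n(k)$ contains an element of order $p^{n+1}$, and they do not decide Ledet's conjecture. In particular, I do not prove that $X_n$ is unirational for $n\ge 2$. What follows for the conjecture is explained in the last section.

\section{Surfaces not of general type}
Here we prove the first assertion of Theorem \ref{surf}. We shall use twice that an element of $p$-power order in $\PGL_2$ over a field of characteristic $p$ has order at most $p$.

We also need the following facts on Igusa curves (\cite{Ig}; \cite{KM}, Chapter 12; \cite{IL}, \S 1). Let $p^m\ge 3$. The pairs consisting of an ordinary elliptic curve $J$ and a point of order $p^m$ on its Frobenius pull-back $J^{(p^m)}$ have a fine moduli space $\textup{Ig}(p^m)$. It is a smooth irreducible curve, and it is rational if and only if $p^m\le 11$.

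\begin{lemma}\label{genusone}
Let $X\to\bbP^1_k$ be an elliptic or quasi-elliptic fibration on a surface with trivial Albanese variety. Let $\tau$ be an automorphism of order $p^m$, $m\ge 2$, of its generic fibre $C$ over $K=k(\bbP^1_k)$. Then $p^m\in\{4,8,9\}$.
\end{lemma}

\begin{proof}
If $C$ is not smooth, then $\tau$ acts faithfully on the normalization $\bbP^1_{\bar K}$ of $C_{\bar K}$, which is impossible. So $C$ is smooth. If $\tau$ has a fixed point on $C_{\bar K}$, it is an automorphism of an elliptic curve. Its order is then at most $6$, and $p^m=4$.

Otherwise $\tau$ is the translation by a point of order $p^m$ in $J(K)$, where $J$ is the Jacobian of $C$. The image of this point in $J^{(p^m)}(K)$ defines a rational map $\bbP^1_k\dashrightarrow \textup{Ig}(p^m)$. Suppose that this map is constant. Then $J=(J_0)_K$ for an elliptic curve $J_0$ over $k$. A divisor $D$ of degree $d>0$ on $C$ gives a finite map $C\to J$, $x\mapsto dx-D$. Hence $X$ dominates $J_0$, contrary to the assumption on the Albanese variety. Thus the map is not constant, $\textup{Ig}(p^m)$ is rational, and $p^m\le 11$.
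\end{proof}

Now let $X$ be as in Theorem \ref{surf}, and let $\sigma$ have order $p^s$, $s\ge 3$. If $\kappa(X)=-\infty$, then $X$ is rational, and this case is excluded by \cite{Do}, Theorem 1. Otherwise $\sigma$ acts biregularly on the minimal model, so we assume that $X$ is minimal and apply the classification of surfaces \cite{BM}.

Assume $\kappa(X)=0$, so that $p$ is odd. Then $X$ is a K3 surface or an Enriques surface. An automorphism of odd order of an Enriques surface lifts to an automorphism of the same order of its K3 cover, so it suffices to treat K3 surfaces. Their automorphism groups act faithfully on the second $\ell$-adic cohomology (see \cite{Ke}), which has dimension $22$. The characteristic polynomial of $\sigma$ has integer coefficients, hence $p^{s-1}(p-1)\le 22$. This leaves only $p^s=27$.

Assume $\kappa(X)=1$. The Iitaka fibration is elliptic or quasi-elliptic, it is preserved by $\sigma$, and its base is $\bbP^1_k$ because the Albanese variety is trivial. The automorphism $\sigma^p$ is the identity on the base. Lemma \ref{genusone} gives $p^{s-1}\in\{4,8,9\}$, that is, $p^s\in\{8,16,27\}$.

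\section{Igusa curves of levels 8 and 9}
From now until the end of Section 5 we assume that $p=2$ or $3$. Put $c=3$ if $p=2$, and $c=2$ if $p=3$. Let $b$ be a variable, and let
$$a=b^p-b,\qquad t=a^{p^c}.$$
We consider the elliptic curve $E$ over $k(b)$ given by
\begin{equation}\label{E}
y^2+xy=x^3+t\quad (p=2),\qquad\qquad y^2=x^3+x^2-t\quad (p=3).
\end{equation}
The next lemma is known (compare \cite{IL}, Proposition 1.3, and \cite{AG}). We include the verification.

\begin{lemma}\label{torsion}
The group $E(k(b))$ contains a point $Q$ of order $p^c$.
\end{lemma}

\begin{proof}
Let $p=2$. The duplication formula is $x(2P)=x^2+t/x^2$, where $x=x(P)$, and the point with $x=0$ has order $2$. The substitution $y=xz$ turns \eqref{E} into
\begin{equation}\label{AS2}
z^2+z=x+t/x^2.
\end{equation}
Take $x=ab^2$. Then $a^4/x=x+a$, so that $t/x^2=x^2+a^2$. Hence $z=x+b^2$ solves \eqref{AS2}. The corresponding point $Q$ satisfies $x(2Q)=a^2$ and $x(4Q)=0$. Its order is $8$.

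Let $p=3$. The triplication formula is
$$x(3P)=\frac{x^9+tx^3-t^3}{(x^3-t)^2}
=\Bigl(\frac{u^3+a^3u+a^6}{u^2}\Bigr)^3,\qquad u=x-a^3,$$
and the points of order $3$ are $(a^3,\pm a^3)$. Take $u=-ab^2(b+1)$. Then
$$\frac{u^3+a^3u+a^6-au^2}{a^3b^3(b+1)^2}
=-b^3(b+1)-(b-1)+(b-1)^3(b+1)-b=0.$$
So a point $Q$ with $x(Q)=a^3+u$ satisfies $x(3Q)=a^3$ and has order $9$. If it were not defined over $k(b)$, a Galois automorphism would send $Q$ to $-Q$, and hence $3Q$ to $-3Q$. This is impossible, since $3Q$ is defined over $k(b)$.
\end{proof}

Now put $b=w^p-w$, where $w$ is a new variable. Then $t=A(w)$, where $A(w)=\sum_e\alpha_ew^{p^e}$ is a nonzero additive polynomial over $\bbF_p$. For a field $L\supset k(b)$ we denote by $L(E^j)$ the function field of the abelian variety $E_L^j$.

\begin{lemma}\label{unirat}
For every $j\ge 0$ the field $k(w)(E^j)$ is unirational over $k$.
\end{lemma}

\begin{proof}
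Put $g(x)=x^{-2}$ if $p=2$, and $g(x)=x^{-1}$ if $p=3$. The curve
$$D:\ z^p-z=x+t\,g(x)$$
is geometrically integral over $k(w)$, and it dominates $E$. For $p=2$ this is \eqref{AS2}. For $p=3$ we use the map $(x,z)\mapsto (z^2-1,\ x-t/x)$. Its image lies on $E$ because
$$(z^2-1)^3+(z^2-1)^2=(z^3-z)^2=(x+t/x)^2=(x-t/x)^2+t.$$
Thus it suffices to show that $k(w)(D^j)$ is unirational. This is the function field of the curve $Z$ over $k(x_1,\ldots,x_j)$ given in the coordinates $w,z_1,\ldots,z_j$ by
$$z_i^p-z_i-g(x_i)A(w)=x_i,\qquad i=1,\ldots,j.$$
The left-hand sides are additive in these coordinates. Hence $Z$ is a torsor under the subgroup $Z_0\subset\bbG_a^{j+1}$ on which they vanish. The group $Z_0$ is an \'etale Galois cover of the $w$-line with group $(\bbZ/p\bbZ)^j$. In particular, it is smooth of dimension $1$.

Let us check that $Z_0$ is geometrically connected. Let $\Lambda$ be an algebraic closure of $k(x_1,\ldots,x_j)$, and let $\nu$ be a nontrivial $\bbF_p$-linear combination of the elements $g(x_i)$. By Artin--Schreier theory we must show that $\nu A(w)$ is not of the form $h^p-h$ with $h\in\Lambda(w)$. Modulo such elements, $\nu A(w)$ is congruent to $\lambda w$, where
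$$\lambda=\sum_e(\alpha_e\nu)^{1/p^e}.$$
Since $\nu$ is transcendental over $k$, we have $\lambda\ne 0$. So $\lambda w$ has a simple pole, whereas all poles of $h^p-h$ have order divisible by $p$.

Over a perfect field, a smooth connected unipotent group of dimension $1$ is isomorphic to $\bbG_a$, and all its torsors are trivial. Therefore $Z$ becomes isomorphic to $\bbA^1$ over the perfect closure of $k(x_1,\ldots,x_j)$. The isomorphism is defined over $k(x_1^{1/q},\ldots,x_j^{1/q})$ for some power $q$ of $p$. Hence the function field of $Z$ embeds in a purely transcendental extension of $k$.
\end{proof}

\begin{remark}
The relation between the curves \eqref{E} and Artin--Schreier curves comes from the theory of Kloosterman sums \cite{LW}, \cite{KL}. The smallness of $p$ matters in Lemma \ref{unirat}: Sawin \cite{Sa} has shown that the moduli space of elliptic curves with many marked points is usually not even uniruled in characteristic $p$.
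\end{remark}

\section{Zero-cycles}
Since resolution of singularities is not available, we work with arbitrary projective models. Let $X'$ be a projective variety over an algebraically closed field, and let $U\subset X'$ be a dense open subset. Then $\CH_0(X')$ is generated by the points of $U$. Indeed, any point lies on an integral curve meeting $U$, and on the normalization of this curve it can be moved into the pre-image of $U$.

\begin{lemma}\label{dom}
A unirational variety is $\CH_0$-trivial. If $X\dashrightarrow Y$ is a dominant rational map and $X$ is $\CH_0$-trivial, then so is $Y$.
\end{lemma}

\begin{proof}
A projective model of a unirational variety has a dense open subset in which any two points are joined by the image of a line. This gives the first assertion. For the second, let $Y'$ be a projective model of $Y$. The closure of the graph gives a projective model $X'$ of $X$ with a surjective morphism to $Y'$, and $\CH_0(X'_\Omega)\to\CH_0(Y'_\Omega)$ is surjective.
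\end{proof}

Let a finite group $H$ act birationally on a projective variety $X'$. The closure $X''$ of the image of the rational map $x\mapsto (hx)_{h\in H}$ in $\prod_{h\in H}X'$ is a projective model on which $H$ acts biregularly, and it has a birational morphism to $X'$.

The following is a variant of the argument of \cite{BKL}. Note that the order of $H$ may be divisible by $p$.

\begin{lemma}\label{bkl}
Let $L$ be a finitely generated extension of $k$, and let $C$ be a smooth projective curve of genus $1$ over $L$. Let $H$ be a finite group of translations of $C$ defined over $L$. If the field $L(C)^H$ is $\CH_0$-trivial, then so is $L(C)$.
\end{lemma}

\begin{proof}
By the remark above, it is enough to consider a projective model $X''$ of $L(C)$ on which $H$ acts biregularly. Spread out $C$ to a smooth projective family $\calC\to B$ of curves of genus $1$, with $k(B)=L$, on which $H$ acts by translations. There is a dense $H$-stable open subset $U\subset X''$ which is equivariantly isomorphic to an open subset of $\calC$.

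Let $x\in U(\Omega)$ and $h\in H$, and let $F$ be the fibre of $\calC_\Omega\to B_\Omega$ through $x$. The divisor $|H|\cdot([hx]-[x])$ on $F$ is principal. Since $F$ is a smooth curve, the inclusion $F\cap U_\Omega\to X''_\Omega$ extends to a morphism $F\to X''_\Omega$. Hence $[hx]=[x]$ in $\CH_0(X''_\Omega)\otimes\bbQ$. The classes $[x]$ generate this group, so $H$ acts trivially on it. By \cite{Fu}, Example 1.7.6,
$$\CH_0(X''_\Omega)\otimes\bbQ=\bigl(\CH_0(X''_\Omega)\otimes\bbQ\bigr)^H
\cong\CH_0\bigl((X''/H)_\Omega\bigr)\otimes\bbQ.$$
The last group is $\bbQ$, because $X''/H$ is a projective model of $L(C)^H$.
\end{proof}

\section{Towers of torsors}
On the product of a variety with $E$, an automorphism of the first factor and a translation of $E$ generate a direct product of cyclic groups. To obtain a cyclic group, we replace $E$ by a torsor. We write $E'=E/\la Q\ra$, where $Q$ is the point from Lemma \ref{torsion}.

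\begin{lemma}\label{twist}
Let $L$ be a finitely generated extension of $k(b)$, and let $\sigma$ be an automorphism of $L$ over $k(b)$ of order $p^r$, $r\ge 1$. There exist a torsor $C$ under $E_L$ and an automorphism $\tilde\sigma$ of the field $L(C)$ such that
\begin{itemize}
\item[(i)] $\tilde\sigma$ extends $\sigma$ and has order $p^{r+c}$;
\item[(ii)] $\tilde\sigma^{p^r}$ is the translation by $Q$, and its fixed field is $L(E')$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $L_0=L^\sigma$. By Artin--Schreier--Witt theory, the cyclic extension $L/L_0$ is given by a Witt vector of length $r$ whose first component is not of the form $h^p-h$ with $h\in L_0$. Appending $c$ zeros to this vector, we embed $L$ in a cyclic extension $M/L_0$ of degree $p^{r+c}$. Let $\gamma$ be a generator of $\Gal(M/L_0)$ that extends $\sigma$.

The curve $E$ and the point $Q$ are defined over $L_0$. So $\gamma$ acts on $M(E)$ through the coefficients, and it commutes with the translation $\theta$ by $Q$. They generate a group
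$$\Gamma=\la\gamma\ra\times\la\theta\ra\cong\bbZ/p^{r+c}\bbZ\times\bbZ/p^c\bbZ$$
of automorphisms of $M(E)$. Let $\Delta\subset\Gamma$ be generated by $\gamma^{p^r}\theta^{-1}$. It has order $p^c$ and maps isomorphically onto $\Gal(M/L)$. By Galois descent, $M(E)^\Delta$ is the function field of the torsor $C$ obtained by twisting $E_L$ by the corresponding cocycle of translations.

The group $\Gamma/\Delta$ acts faithfully on $L(C)$. It has order $p^{r+c}$, and it is generated by the image $\tilde\sigma$ of $\gamma$, since $\theta$ and $\gamma^{p^r}$ have the same image. This gives (i) and the first part of (ii). Finally, the fixed field of $\tilde\sigma^{p^r}$ in $L(C)$ is the fixed field of $\la\gamma^{p^r},\theta\ra$ in $M(E)$, which is $L(E')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $L_1=k(w)$ and $\sigma_1(w)=w+1$. This automorphism has order $p$ and fixes $b$. Given $(L_n,\sigma_n)$, let $C_n$ be the torsor provided by Lemma \ref{twist}, and put $L_{n+1}=L_n(C_n)$ and $\sigma_{n+1}=\tilde\sigma_n$. The field $L_n$ has transcendence degree $n$ over $k$, and $\sigma_n$ has order $p^{1+c(n-1)}$. This equals $2^{3n-2}$ for $p=2$ and $3^{2n-1}$ for $p=3$. We take for $X_n$ a projective model of $L_n$ on which $\sigma_n$ is biregular.

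We prove by induction on $n$ that
\begin{equation}\label{ind}
L_n(E^j)\ \text{ is $\CH_0$-trivial for every } j\ge 0.
\end{equation}
For $n=1$ this follows from Lemmas \ref{unirat} and \ref{dom}. Assume \eqref{ind} for some $n$, and fix $j$. The field $L_{n+1}(E^j)$ is the function field of the curve $C_n$ over $L_n(E^j)$. By Lemma \ref{twist} (ii), the fixed field of the translation by $Q$ on this curve is $L_n(E^j\times E')$. The isogeny $E\to E'$ embeds this field in $L_n(E^{j+1})$. So it is $\CH_0$-trivial by the induction hypothesis and Lemma \ref{dom}. By Lemma \ref{bkl}, the field $L_{n+1}(E^j)$ is $\CH_0$-trivial as well.

The case $j=0$ of \eqref{ind} is the theorem.
\end{proof}

\begin{example}
Let $n=2$, and let $X\to\bbP^1_k$ be the relatively minimal elliptic surface with generic fibre $C_1$. It is $\CH_0$-trivial, so its Albanese variety is trivial. It has an automorphism of order $16$ if $p=2$, and of order $27$ if $p=3$.

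The discriminant of \eqref{E} is $t=a^{p^c}$, and $a$ has $p^2$ simple zeros on the $w$-line. Thus the Jacobian fibration has four fibres of type $I_8$ if $p=2$, and nine fibres of type $I_9$ if $p=3$. Up to multiplicities, $X$ has fibres of the same types (\cite{LLR}, Theorem 6.6). Hence its Picard number is at least $30$. A relatively minimal elliptic surface with $\kappa\le 0$ has second Betti number at most $22$, so $\kappa(X)=1$. This completes the proof of Theorem \ref{surf}.
\end{example}

\begin{remark}
For $p\ge 5$ the construction gains nothing. It would require a point of order $p^2$ on an elliptic curve with non-constant $j$-invariant, and a $\CH_0$-trivial variety cannot dominate the irrational curve $\textup{Ig}(p^2)$.
\end{remark}

\section{Essential dimension}
Let $G$ be a finite group with a faithful linear representation $V$ over $k$. The essential dimension $\ed_k(G)$ is the least transcendence degree of a $G$-stable subfield $F\subset k(V)$, containing $k$, on which $G$ acts faithfully.

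Such a field $F$ is $\CH_0$-trivial. For $p=2,3$, Theorem \ref{main} limits what can be deduced from this property alone. No lower bound for $\ed_k(\bbZ/p^s\bbZ)$ obtained from it can exceed $\lceil (s+2)/3\rceil$ if $p=2$, or $\lceil (s+1)/2\rceil$ if $p=3$. In particular, it cannot prove that $\ed_k(\bbZ/27\bbZ)=3$ in characteristic $3$.

For $p\ge 5$, Theorem \ref{surf} restricts a possible counterexample to the conjecture for $\bbZ/p^3\bbZ$.

\begin{corollary}
Assume that $p\ge 5$ and $\ed_k(\bbZ/p^3\bbZ)<3$. Then there exists a unirational smooth projective surface $X$ of general type with an automorphism of order $p^3$ and with $H^0(X,S^m\Omega^1_X)=0$ for all $m>0$.
\end{corollary}

\begin{proof}
Let $K=k(V)$, and let $F\subset K$ be a stable subfield of transcendence degree at most $2$ with a faithful action. By L\"uroth's Theorem the transcendence degree is $2$. We replace $F$ by its algebraic closure in $K$. Then an element $f\in F$ has $df=0$ in $\Omega^1_{K/k}$ only if $f\in F^p$.

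A smooth projective model of $F$ is unirational, so it has trivial Albanese variety. By Theorem \ref{surf} it is of general type. Let $X$ be the minimal model. Regular pluricanonical forms and regular symmetric differentials on $X$ pull back to regular tensors on a projective space with function field $K$. These pull-backs must vanish.

Let $x,y$ be a $p$-basis of $F$. In $\Omega^1_{K/k}$ we have $dx\ne 0$. Since $X$ has a nonzero pluricanonical form, $dx\wedge dy$ vanishes in $\Omega^2_{K/k}$. Thus $dy=z\,dx$ for some $z\in K$.

Suppose that $\sum_i a_i\,dx^{m-i}dy^i$ is a nonzero regular symmetric differential on $X$. The vanishing of its pull-back gives $\sum_i a_iz^i=0$. So $z$ is algebraic over $F$, and hence $z\in F$. The derivation $\delta=\partial/\partial x+z\,\partial/\partial y$ of $F$ then satisfies
$$df=\delta(f)\,dx\quad\text{in }\Omega^1_{K/k}\qquad\text{for all } f\in F.$$
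Complete $x$ to a $p$-basis of $K$. By the last formula, $\delta$ is the restriction to $F$ of the partial derivative with respect to $x$ in this basis. Hence $\delta^p=0$, and $F$ has degree $p$ over the kernel of $\delta$. Since $[F:F^p]=p^2$, this kernel contains an element $f\notin F^p$. But then $df=0$ in $\Omega^1_{K/k}$, a contradiction.
\end{proof}

Finally, the unirationality of $X_n$ should not be expected on cohomological grounds alone. Obstructions of a different nature for surfaces in characteristic $p$ have been found by Church \cite{Ch}.

\begin{thebibliography}{LLR}

\bibitem[AG]{AG} O. Ahmadi, R. Granger, \emph{An efficient deterministic test for Kloosterman sum zeros}, arXiv:1104.3882.

\bibitem[BKL]{BKL} S. Bloch, A. Kas, D. Lieberman, \emph{Zero cycles on surfaces with $p_g=0$}, Compositio Math. \textbf{33} (1976), 135--145.

\bibitem[BM]{BM} E. Bombieri, D. Mumford, \emph{Enriques' classification of surfaces in char.\ $p$}, II, in: Complex Analysis and Algebraic Geometry, Iwanami Shoten, Tokyo, 1977, 23--42; III, Invent. Math. \textbf{35} (1976), 197--232.

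\bibitem[Ch]{Ch} B. Church, \emph{Obstructions to unirationality for product-quotient surfaces over $\overline{\bbF}_p$}, arXiv:2508.14876.

\bibitem[Do]{Do} I. Dolgachev, \emph{On elements of order $p^s$ in the plane Cremona group over a field of characteristic $p$}, arXiv:0811.1390.

\bibitem[Fu]{Fu} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, Berlin, 1998.

\bibitem[Ig]{Ig} J. Igusa, \emph{On the algebraic theory of elliptic modular functions}, J. Math. Soc. Japan \textbf{20} (1968), 96--106.

\bibitem[IL]{IL} H. Ito, C. Liedtke, \emph{Elliptic K3 surfaces with $p^n$-torsion sections}, arXiv:1003.0144.

\bibitem[KL]{KL} N. Katz, R. Livn\'e, \emph{Sommes de Kloosterman et courbes elliptiques universelles en caract\'eristiques $2$ et $3$}, C. R. Acad. Sci. Paris \textbf{309} (1989), 723--726.

\bibitem[KM]{KM} N. Katz, B. Mazur, \emph{Arithmetic moduli of elliptic curves}, Ann. of Math. Studies 108, Princeton Univ. Press, 1985.

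\bibitem[Ke]{Ke} J. Keum, \emph{Orders of automorphisms of K3 surfaces}, arXiv:1203.5616.

\bibitem[LW]{LW} G. Lachaud, J. Wolfmann, \emph{Sommes de Kloosterman, courbes elliptiques et codes cycliques en caract\'eristique $2$}, C. R. Acad. Sci. Paris \textbf{305} (1987), 881--883.

\bibitem[Le]{Le} A. Ledet, \emph{On the essential dimension of $p$-groups}, in: Galois Theory and Modular Forms, Kluwer, Boston, 2004, 159--172.

\bibitem[LLR]{LLR} Q. Liu, D. Lorenzini, M. Raynaud, \emph{N\'eron models, Lie algebras, and reduction of curves of genus one}, Invent. Math. \textbf{157} (2004), 455--518.

\bibitem[RV]{RV} Z. Reichstein, A. Vistoli, \emph{Essential dimension of finite groups in prime characteristic}, C. R. Math. Acad. Sci. Paris \textbf{356} (2018), 463--467.

\bibitem[Sa]{Sa} W. Sawin, \emph{$\overline{M}_{1,n}$ is usually not uniruled in characteristic $p$}, arXiv:1702.04404.

\bibitem[Sh]{Sh} A. Shukla, \emph{The finite-degree profile of essential dimension II: cyclic $p$-groups in characteristic $p$}, arXiv:2610.09298.

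\end{thebibliography}

\end{document}
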